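\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Depth and sdepth in projective dimension two]{Depth and Stanley depth of cover ideals of projective dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph with $n$ vertices and let $J(G)$ be its cover ideal in $S=\K[x_1,\dots,x_n]$. We prove that no function of the projective dimension of $J(G)$ bounds $n-\sdepth(J(G))$. More precisely, for every $c\geq 2$ we construct a graph with $\depth(J(G))=n-2$ and $\sdepth(J(G))\leq n-c$. Projective dimension two is the least in which Stanley's inequality can fail for an ideal. We also construct a graph with $\depth(S/J(G))=n-5$ and $\sdepth(S/J(G))\leq n-c$. The same unbounded gaps occur for Cohen--Macaulay ideals of heights three and five, respectively. Our construction also yields $2$-Leray complexes which are not $c$-collapsible. Hence the collapsibility number of a simplicial complex is not bounded by any function of its Leray number.
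\end{abstract}

\subjclass[2020]{Primary: 13C15, 05E40; Secondary: 13D02, 05E45, 52A35}

\keywords{Stanley depth, Cover ideal, Projective dimension, Leray number, Collapsibility}

\maketitle

\section{Introduction} \label{sec1}

Fix a field $\K$ and write $S=\K[x_1,\dots,x_n]$. Let $M\neq 0$ be a finitely generated $\mathbb{Z}^n$-graded $S$-module. A {\it Stanley decomposition} of $M$ is an expression
$$M=\bigoplus_{i=1}^r u_i\K[Z_i]$$
as a direct sum of $\K$-vector spaces, in which each $u_i$ is homogeneous, each $Z_i$ is a set of variables, and $u_i\K[Z_i]$ is free over $\K[Z_i]$. The summands are called {\it Stanley spaces}. The {\it Stanley depth} $\sdepth(M)$ is the largest value of $\min_i|Z_i|$ over all Stanley decompositions of $M$. In 1982, Stanley \cite{s} conjectured that
$$\sdepth(M)\geq \depth(M),$$
and this is now known as {\it Stanley's inequality}. An account of the subject can be found in \cite{h}.

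Duval, Goeckner, Klivans and Martin \cite{dgkm} refuted the conjecture with a Stanley--Reisner ring whose Stanley depth is one less than its depth. This left open how much of the conjecture survives. Katth\"an \cite{k} proposed a conjecture which would imply that $\sdepth(I)\geq\depth(I)$ and $\sdepth(S/I)\geq\depth(S/I)-1$ for every monomial ideal $I$. By the Auslander--Buchsbaum formula, these inequalities and the original one all bound $n-\sdepth(M)$, the {\it Stanley projective dimension} of \cite{ikm}, in terms of the projective dimension of $M$. The weakest statement of this kind is the subject of our first question.

\begin{ques} \label{q1}
Is there a function $f:\mathbb{N}\rightarrow\mathbb{N}$, independent of $n$, such that $\sdepth(I)\geq n-f(\pd(I))$ for every monomial ideal $I\subset S$? Is there such a function for the quotients $S/I$?
\end{ques}

There is positive evidence in low codimension. Herzog, Soleyman Jahan and Yassemi \cite{hsy} proved Stanley's inequality for $S/I$ when $I$ is Cohen--Macaulay of height two or Gorenstein of height three. For the cover ideal $J(G)$ of a graph $G$, Seyed Fakhari \cite[Theorem 3.5]{sf} proved that every symbolic power satisfies
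$$\sdepth(J(G)^{(k)})\geq n-\nu_o(G) \quad {\rm and}\quad \sdepth(S/J(G)^{(k)})\geq n-\nu_o(G)-1,$$
where $\nu_o(G)$ is the ordered matching number. When $k\geq 2\nu_o(G)-1$, the projective dimension of $J(G)^{(k)}$ equals $\nu_o(G)$ by \cite[Theorem 3.4]{hktt}, and Stanley's inequality follows. For $k=1$, Question \ref{q1} asks whether $\nu_o(G)$ can be replaced by some function of $\pd(J(G))$. The results of \cite{sf} were motivated by the following problem, which is also discussed in \cite{sf2}.

\begin{ques}[{\cite[Question 1.1]{sf}}] \label{q2}
Does Stanley's inequality hold for $I^k$ and $S/I^k$ whenever $I$ is a monomial ideal and $k$ is sufficiently large?
\end{ques}

Under Alexander duality, Question \ref{q1} is related to a problem in Helly-type geometry. Wegner \cite{w} showed that the nerve of a finite family of convex sets in $\mathbb{R}^d$ is $d$-collapsible, and that $d$-collapsible complexes are $d$-Leray (see Section \ref{sec2} for the definitions). Matou\v{s}ek and Tancer \cite{mt} studied the gaps between these three properties; see also the survey \cite{t2}. Tancer \cite{t1} proved that the first gap is unbounded. For the second one, the strongest separation known to us is that of \cite{mt}: there are $2d$-Leray complexes which are not $(3d-1)$-collapsible.

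\begin{ques} \label{q3}
Is there a function $g:\mathbb{N}\rightarrow\mathbb{N}$ such that every $d$-Leray complex is $g(d)$-collapsible?
\end{ques}

In this paper, we answer all three questions in the negative by a single construction. In Theorem \ref{main}, we find for every $c\geq 2$ an unmixed graph $G$ such that, over every field,
$$\depth(J(G))=n-2 \quad {\rm and}\quad \sdepth(J(G))\leq n-c.$$
Thus $f(2)$ cannot be defined. This is optimal, because ideals of projective dimension at most one satisfy Stanley's inequality (Proposition \ref{pdone}). In Theorem \ref{quot}, we treat quotients and obtain graphs with
$$\depth(S/J(G))=n-5 \quad {\rm and}\quad \sdepth(S/J(G))\leq n-c.$$
In particular, both inequalities considered in \cite{k} fail by arbitrarily large amounts while the projective dimension stays fixed. In Corollary \ref{cm}, we make the examples Cohen--Macaulay, of heights three and five. In Corollary \ref{pow}, we obtain ideals all of whose powers violate Stanley's inequality by any prescribed amount. Finally, Theorem \ref{leray} gives $2$-Leray flag complexes which are not $c$-collapsible.

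The idea of the proof is as follows. Suppose that the generators of an ideal are the vertices of an $L$-regular graph, and that each generator reaches its least common multiples with its $L$ neighbors through pairwise disjoint sets of variables. A counting argument then forces some Stanley space to omit at least $L/2$ variables. The ideal $(x_1,y_1)\cdots(x_L,y_L)$ has this property, but its projective dimension is $L$. Our task is to raise $L$ without raising the projective dimension, and we do this by repeatedly inserting the graph at the vertices of a graph of large girth.

\section{Preliminaries} \label{sec2}

This section fixes the notation and states the known results on which we rely.

All graphs are finite and simple. For a vertex $i$ of a graph $H$, we write $N_H(i)$ for its set of neighbors and put $N_H[i]=N_H(i)\cup\{i\}$. The subgraph induced on a set $C$ of vertices is $H[C]$. The {\it girth} of $H$ is the length of a shortest cycle.

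Let $G$ be a graph on the variables of $S$. Its {\it edge ideal} $I(G)$ is generated by the products $x_ix_j$ over the edges of $G$. Its {\it cover ideal} is
$$J(G)=\bigcap_{\{x_i,x_j\}\in E(G)}(x_i,x_j).$$
The minimal generators of $J(G)$ are the monomials $\prod_{x\notin F}x$, where $F$ runs over the maximal independent sets of $G$. If all these sets have the same size, then $G$ is called {\it unmixed}. The independent sets form a flag simplicial complex $\Delta(G)$, whose Stanley--Reisner ideal is $I(G)$.

\begin{dfn}
Let $\Delta$ be a simplicial complex.
\begin{itemize}
\item[(1)] $\Delta$ is {\it $d$-Leray} over $\K$ if $\widetilde{H}_i(\Delta';\K)=0$ for every induced subcomplex $\Delta'$ and every $i\geq d$.
\item[(2)] Let $\sigma$ be a face with at most $d$ vertices which lies in exactly one facet. Deleting all faces that contain $\sigma$ is an {\it elementary $d$-collapse}. We say that $\Delta$ is {\it $d$-collapsible} if a sequence of elementary $d$-collapses deletes all its faces.
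\end{itemize}
\end{dfn}

Terai's theorem gives $\pd(J(G))=\reg(S/I(G))$, and Hochster's formula shows that $\reg(S/I(G))\leq d$ exactly when $\Delta(G)$ is $d$-Leray; see \cite[Section 8.1]{hh}. Therefore
\begin{equation} \label{terai}
\pd(J(G))\leq d \quad\Longleftrightarrow\quad \Delta(G) \text{ is $d$-Leray over } \K.
\end{equation}
We also need the description of depth by skeletons \cite[Exercise 5.1.23]{bh}, in the following form. If $I$ is a squarefree monomial ideal and $t=\depth(S/I)$, then
\begin{equation} \label{skel}
\widetilde{I}=I+(\text{all squarefree monomials of degree } t+1)
\end{equation}
is a Cohen--Macaulay ideal of height $n-t$.

For monomials $u$ and $w$, we set $w:u=w/\gcd(u,w)$. Let $M$ be either a monomial ideal $I$ or the quotient $S/I$. By the {\it monomials of $M$} we mean the monomials in $I$ in the first case, and those outside $I$ in the second. The $\mathbb{Z}^n$-graded components of $M$ have dimension at most one, so the spaces of a Stanley decomposition partition the monomials of $M$. The variables outside $Z$ are called the {\it fixed variables} of the space $u\K[Z]$. We will use the following observation several times: if a Stanley space contains two monomials, then it contains their greatest common divisor and their least common multiple.

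The next fact is well known. We include a proof, since it shows that Theorem \ref{main} is sharp.

\begin{prop} \label{pdone}
If $I\neq 0$ is a monomial ideal with $\pd(I)\leq 1$, then $\sdepth(I)\geq\depth(I)$.
\end{prop}

\begin{proof}
The principal case is clear, so assume that $\pd(I)=1$. Let $u_1,\dots,u_m$ be the minimal generators. The syzygy module is free of rank $m-1$, and it has a basis consisting of relations $(u_j:u_i)e_i-(u_i:u_j)e_j$. Let $T$ be the graph on $\{1,\dots,m\}$ whose $m-1$ edges are the pairs $\{i,j\}$ that occur in this basis. If $u_i$ and $u_j$ divide a monomial $w$, then $(w/u_i)e_i-(w/u_j)e_j$ is a combination of basis relations whose degrees divide $w$. Hence the generators dividing $w$ induce a connected subgraph of $T$. In particular, $T$ is a tree.

Number the generators so that each $j\geq 2$ has exactly one neighbor $\pi(j)<j$. The path from $j$ to any $i<j$ passes through $\pi(j)$. It follows that $(u_1,\dots,u_{j-1}):u_j$ is generated by the single monomial $f_j=u_{\pi(j)}:u_j$. Thus $I$ is the direct sum of $u_1S$ and the spaces $u_j\cdot S/(f_j)$. For a monomial $f=x_{i_1}\cdots x_{i_r}$, we have
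$$S/(f)=\bigoplus_{t=1}^r x_{i_1}\cdots x_{i_{t-1}}\K[x_i\mid i\neq i_t].$$
Therefore $\sdepth(I)\geq n-1=\depth(I)$.
\end{proof}

\section{Main results} \label{sec3}

Our ideals come from families of subsets of the vertex set of an auxiliary graph. Let $\Gamma$ be a graph with vertex set $P$, whose elements we call {\it points}, and let $(A_v)_{v\in V}$ be a finite family of nonempty subsets of $P$. For $p\in P$, set
$$V_p=\{v\in V\mid p\in A_v\}.$$
A subset of $P$ is {\it closed} if it is the intersection of a subfamily of $(A_v)_{v\in V}$. This includes $P$, the intersection of the empty subfamily. Orient the edges of $\Gamma$ arbitrarily. For $C\subseteq P$, let $Z_1(C)\subseteq Z_1(P)$ be the space of $1$-cycles of $\Gamma[C]$ with coefficients in $\K$.

\begin{dfn} \label{adm}
Let $L\geq 1$. The pair $(\Gamma,(A_v)_{v\in V})$ is an {\it admissible system of degree $L$} if $\Gamma$ is $L$-regular and the following conditions hold.
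\begin{itemize}
\item[(A1)] For every $v\in V$, each point of $A_v$ has at most one neighbor outside $A_v$.
\item[(A2)] The sets $V_p$, $p\in P$, are pairwise distinct and have the same cardinality.
\item[(A3)] Every pairwise intersecting subfamily of $(A_v)_{v\in V}$ has a common point.
\item[(A4)] $\Gamma[C]$ is connected for every nonempty closed set $C$.
\item[(A5)] Over every field, $Z_1(P)$ has a basis $\mathcal{B}$ such that $\mathcal{B}\cap Z_1(C)$ spans $Z_1(C)$ for every closed set $C$.
\end{itemize}
\end{dfn}

Condition (A1) will bound the Stanley depth, while (A4) and (A5) will bound the projective dimension. To build admissible systems, we need regular graphs of large girth. The following ones are due to Wenger \cite{we}.

\begin{lem} \label{girth}
Let $m\geq 2$ be a power of $2$. There is a connected $m$-regular graph $H$ of girth at least $8$ whose number of vertices is a power of $2$ not exceeding $2m^3$.
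\end{lem}

\begin{proof}
Let $U\subseteq\mathbb{F}_m^3$ be the span of the vectors $(1,t,t^2)$, $t\in\mathbb{F}_m$. Let $H$ be the bipartite incidence graph between the elements of $U$ and the affine lines in $U$ having one of these $m$ directions. Then $H$ is connected and $m$-regular, and it has $2|U|$ vertices. It has no $4$-cycle, because two lines share at most one element. A $6$-cycle would be a triangle whose sides have three distinct, linearly dependent directions. This is impossible by the Vandermonde determinant.
\end{proof}

The next lemma is the heart of the paper. The graph $\Gamma'$ in its proof is the replacement product of $H$ and $\Gamma$, which is familiar from the theory of expanders \cite{rvw}. The main point is the way in which the sets $A_v$ are extended to this product.

\begin{lem} \label{exist}
For every $L\geq 1$ there is an admissible system of degree $L$ with $|P|=|V|=2^e$, where $e\leq (4^L-1)/3$.
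\end{lem}

\begin{proof}
We use induction on $L$. For $L=1$, take a single edge together with its two one-point subsets.

Let $(\Gamma,(A_v)_{v\in V})$ be an admissible system of degree $L$ with $|P|=|V|=m=2^e$, and let $H$ be the graph of Lemma \ref{girth}. We refer to the vertices of $H$ as {\it nodes}. For each node $i$, choose a bijection $\varphi_i:P\rightarrow N_H(i)$. Set $P'=V(H)\times P$ and $P_i=\{i\}\times P$. Define a graph $\Gamma'$ on $P'$ as follows. Put a copy of $\Gamma$ on each $P_i$. For each edge $\{i,j\}$ of $H$, add an edge joining $(i,\varphi_i^{-1}(j))$ and $(j,\varphi_j^{-1}(i))$, which we call a {\it link}. Every point lies on exactly one link, so $\Gamma'$ is $(L+1)$-regular. It is connected, since $H$ and $\Gamma$ are.

For a node $i$ and a subset $A\subseteq P$, put
$$E_i(A)=(\{i\}\times A)\ \cup\ \bigcup_{p\in A}P_{\varphi_i(p)}.$$
Thus $E_i(A)$ consists of the copy of $A$ at the node $i$, together with the whole of every copy of $P$ that is linked to it. The new family is indexed by $V'=V(H)\times V$ and consists of the sets $E_i(A_v)$. We have $|P'|=|V'|=2^{e'}$ with $e'\leq 4e+1$, which gives the stated bound.

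Two remarks will be used throughout. First, since $\varphi_i$ is injective and $i\notin N_H(i)$,
\begin{equation} \label{cap}
E_i(A)\cap E_i(B)=E_i(A\cap B).
\end{equation}
Second, for $j\neq i$ the set $E_i(A)$ either contains $P_j$ or is disjoint from it. Consequently:
\begin{itemize}
\item[($\ast$)] If $C'\subseteq P'$ is closed, then each $C'\cap P_j$ is either empty or of the form $\{j\}\times C$ with $C\subseteq P$ closed.
\end{itemize}
We now verify the five conditions.

\medskip
(A1) Let $(j,p)\in E_i(A_v)$. If $j\neq i$, then $P_j\subseteq E_i(A_v)$, so only the link at $(j,p)$ can leave the set. If $j=i$, then $p\in A_v$ and the link at $(i,p)$ ends in $P_{\varphi_i(p)}\subseteq E_i(A_v)$. By induction, at most one of the other edges at $(i,p)$ leaves the set.

\medskip
(A2) Let $a$ be the common cardinality of the sets $V_p$. Note that $a\geq 1$. A point $(j,p)$ lies in exactly $a$ of the sets $E_i(A_v)$ for each $i\in N_H[j]$, and in no others. Hence it lies in $(m+1)a$ sets of the new family.

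Two points of the same $P_j$ are distinguished by some $E_j(A_v)$, by induction. Now let $j\neq j'$. As $H$ has no triangles and no $4$-cycles, at most one neighbor of $j$ belongs to $N_H[j']$. Since $m\geq 2$, there is a node $i\in N_H(j)\setminus N_H[j']$. Choose $v$ with $\varphi_i^{-1}(j)\in A_v$. Then $E_i(A_v)$ contains $P_j$ and is disjoint from $P_{j'}$.

\medskip
(A3) Suppose that the sets $E_{i_t}(A_{v_t})$, $1\leq t\leq r$, intersect pairwise. Then the stars $\{i_t\}\cup\varphi_{i_t}(A_{v_t})$ in $H$ also intersect pairwise, so they all lie in the ball of radius $3$ around $i_1$. This ball induces a tree, because the girth of $H$ is at least $8$. Pairwise intersecting subtrees of a tree have a common vertex, so the stars have a common node $j$. The sets with $i_t\neq j$ contain $P_j$. By (\ref{cap}), the sets $A_{v_t}$ with $i_t=j$ intersect pairwise, and by induction some $p\in P$ belongs to all of them. Then $(j,p)$ is a common point.

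\medskip
(A4) Let $C'\neq P'$ be a nonempty closed set. By (\ref{cap}), we can write
$$C'=\bigcap_{i\in T}E_i(C_i),$$
where $T$ is a nonempty set of nodes and each $C_i\subseteq P$ is nonempty and closed. If $C'$ lies in a single $P_j$, then $\Gamma'[C']$ is connected by ($\ast$). If $T=\{i\}$, then $C'$ consists of the connected set $\{i\}\times C_i$ and of copies of $P$, each joined to $\{i\}\times C_i$ by a link. Again $\Gamma'[C']$ is connected.

It remains to treat the case in which $|T|\geq 2$ and $C'$ meets at least two copies of $P$. Let $i,j\in T$ be distinct. Every node $l$ with $C'\cap P_l\neq\emptyset$ belongs to $N_H[i]\cap N_H[j]$, so this intersection has at least two elements. As $H$ has no triangles and no $4$-cycles, $i$ and $j$ are adjacent and $N_H[i]\cap N_H[j]=\{i,j\}$. Hence the copies which meet $C'$ are exactly $P_i$ and $P_j$. This holds for any two elements of $T$, and so $T=\{i,j\}$. Since $E_i(C_i)$ meets $P_j$, it contains $P_j$, and $\varphi_i^{-1}(j)\in C_i$. The same is true with $i$ and $j$ interchanged. Therefore
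$$C'=(\{i\}\times C_i)\cup(\{j\}\times C_j),$$
and these two connected sets are joined by the link between $P_i$ and $P_j$.

\medskip
(A5) Let $\mathcal{B}$ be a basis of $Z_1(P)$ as in (A5). Its copies on the sets $P_j$ together form a linearly independent subset of $Z_1(P')$. Extend this subset arbitrarily to a basis $\mathcal{B}'$ of $Z_1(P')$. There is nothing to check for the closed set $P'$. Any other closed set $C'$ lies in some $E_i(A_v)$. Since $H$ has no triangles, the only links with both ends in $E_i(A_v)$ are those joining $(i,p)$ to $P_{\varphi_i(p)}$, for $p\in A_v$. Each of them is a cut edge of $\Gamma'[E_i(A_v)]$, so it has coefficient zero in every $1$-cycle of this graph. Thus
$$Z_1(C')=\bigoplus_{j\in V(H)}Z_1(C'\cap P_j).$$
By ($\ast$) and the induction hypothesis, each summand is spanned by the elements of $\mathcal{B}'$ that it contains.
\end{proof}

We now pass to ideals. Given an admissible system of degree $L$, let $S=\K[x_v\mid v\in V]$. Its {\it associated graph} $G$ has the variables $x_v$ as vertices, and $x_v$ is adjacent to $x_{v'}$ when $A_v\cap A_{v'}=\emptyset$. For $p\in P$ and for an edge $e=\{p,q\}$ of $\Gamma$, set
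$$u_p=\prod_{v\notin V_p}x_v \quad{\rm and}\quad g_e=\gcd(u_p,u_q).$$
The resolution in the next lemma is modeled on the cellular resolutions of Bayer and Sturmfels \cite{bs}.

\begin{lem} \label{ideal}
With the above notation, the following hold.
\begin{itemize}
\item[(i)] The maximal independent sets of $G$ are the sets $\{x_v\mid v\in V_p\}$, $p\in P$. In particular, $G$ is unmixed and the monomials $u_p$ minimally generate $J(G)$.
\item[(ii)] $g_e\notin J(G)$ for every edge $e$ of $\Gamma$.
\item[(iii)] For each point $p$, the $L$ monomials $u_q:u_p$ with $q\in N_\Gamma(p)$ are pairwise coprime.
\item[(iv)] $\pd(J(G))\leq 2$.
\end{itemize}
\end{lem}

\begin{proof}
By (A3), a set of vertices of $G$ is independent if and only if its index set lies in some $V_p$. By (A2), none of the sets $V_p$ contains another. This proves (i). Assertion (ii) follows, since $g_e$ properly divides a minimal generator. The variable $x_v$ divides $u_q:u_p$ if and only if $p\in A_v$ and $q\notin A_v$. Hence (iii) is a restatement of (A1).

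For (iv), let $\mathcal{B}$ be as in (A5). Label each point $p$ by $u_p$ and each edge $\{p,q\}$ by $\lcm(u_p,u_q)$. Label each $z\in\mathcal{B}$ by the least common multiple of the labels of the edges occurring in $z$. Let $F_0$, $F_1$ and $F_2$ be the free $S$-modules with bases $P$, $E(\Gamma)$ and $\mathcal{B}$, graded by these labels. Homogenizing the inclusion of the $1$-cycles and the boundary map of $\Gamma$, we obtain a multigraded complex
$$0\longrightarrow F_2\longrightarrow F_1\longrightarrow F_0\longrightarrow J(G)\longrightarrow 0.$$
Let $w$ be a monomial. The set
$$C=\{p\in P\mid u_p \text{ divides } w\}=\bigcap_{x_v\nmid w}A_v$$
is closed. If $C$ is empty, then the complex vanishes in the degree of $w$. Otherwise its component in this degree is
$$0\longrightarrow \K^{\mathcal{B}\cap Z_1(C)}\longrightarrow \K^{E(\Gamma[C])}\longrightarrow \K^{C}\longrightarrow \K\longrightarrow 0,$$
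which is exact by (A4) and (A5). Thus the complex is a free resolution of $J(G)$.
\end{proof}

All our upper bounds for the Stanley depth rest on the following count. A similar average-degree argument appears in learning theory, as a lower bound for non-clashing teaching \cite{ksz}.

\begin{lem} \label{count}
Let $R\supseteq S$ be a polynomial ring in $N$ variables which include those of $S$. Let $I\subset R$ be a monomial ideal and let $w\in R$ be a monomial.
\begin{itemize}
\item[(i)] Let $M$ be $I$ or $R/I$, and assume that $wu_p$ is a monomial of $M$ for every $p\in P$. Fix a Stanley decomposition of $M$ in which every space has at most $s$ fixed variables. Then there are at most $s|P|$ edges $\{p,q\}$ of $\Gamma$ for which $wu_p$ and $wu_q$ lie in different Stanley spaces.
\item[(ii)] If $wu_p\in I$ for every point $p$ and $wg_e\notin I$ for every edge $e$, then $\sdepth(I)\leq N-L/2$.
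\end{itemize}
\end{lem}

\begin{proof}
(i) Let $D_p$ be the Stanley space containing $wu_p$. Say that $p$ {\it blocks} a neighbor $q$ if $u_q:u_p$ is divisible by a fixed variable of $D_p$. By Lemma \ref{ideal}(iii), each point blocks at most $s$ neighbors. If $p$ does not block $q$, then
$$\lcm(wu_p,wu_q)=wu_p\cdot(u_q:u_p)\in D_p.$$
Hence, if neither end of an edge $\{p,q\}$ blocks the other, then $D_p$ and $D_q$ share a monomial and must be equal.

(ii) Apply (i) to $M=I$ with $s=N-\sdepth(I)$. If $D_p=D_q$ for an edge $e=\{p,q\}$, then this space contains $\gcd(wu_p,wu_q)=wg_e$, which is not in $I$. So $D_p\neq D_q$ for all the $L|P|/2$ edges of $\Gamma$. It follows that $L|P|/2\leq s|P|$.
\end{proof}

We can now answer Question \ref{q1} for ideals.

\begin{thm} \label{main}
For every integer $c\geq 2$, there is an unmixed graph $G$ with $n\leq 2^{16^c}$ vertices such that, over every field,
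$$\depth(J(G))=n-2 \quad{\rm and}\quad \sdepth(J(G))\leq n-c.$$
\end{thm}

\begin{proof}
Let $G$ be the graph associated with the system of degree $L=2c$ given by Lemma \ref{exist}. It has at most $2^{16^c}$ vertices, and it is unmixed by Lemma \ref{ideal}(i). By Lemma \ref{ideal}(ii), we may apply Lemma \ref{count}(ii) with $I=J(G)$ and $w=1$. This gives $\sdepth(J(G))\leq n-c$. By Lemma \ref{ideal}(iv), we have $\pd(J(G))\leq 2$. Since $\sdepth(J(G))<n-1$, Proposition \ref{pdone} excludes $\pd(J(G))\leq 1$. The Auslander--Buchsbaum formula now yields $\depth(J(G))=n-2$.
\end{proof}

This argument does not apply directly to $S/J(G)$, where the monomials $g_e$ are available and cause no contradiction. We therefore take two copies of $G$. The same count then forces too many monomials of the quotient into a single Stanley space.

\begin{thm} \label{quot}
For every integer $c\geq 1$, there is an unmixed graph $G$ with the following property. If $n$ is its number of vertices, then over every field,
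$$\depth(S/J(G))=n-5 \quad{\rm and}\quad \sdepth(S/J(G))\leq n-c.$$
Moreover, $\sdepth(J(G))\leq n-2c$.
\end{thm}

\begin{proof}
Take an admissible system of degree $L=4c$, and let $G_0$ be its associated graph. Let $G$ be the disjoint union of $G_0$ and a copy $G_0'$ on new variables $x_v'$. We use a prime for the copies of all objects. Then $G$ is unmixed, and
$$J(G)=J(G_0)J(G_0')\cong J(G_0)\otimes_\K J(G_0').$$
The proof of Theorem \ref{main} shows that $\pd(J(G_0))=2$. The tensor product of the two minimal resolutions is a minimal resolution of $J(G)$. Hence $\pd(J(G))=4$ and $\depth(S/J(G))=n-5$.

Let $w$ and $w'$ be monomials in the unprimed and the primed variables, respectively. Then $ww'\in J(G)$ if and only if $w\in J(G_0)$ and $w'\in J(G_0')$. In particular, Lemma \ref{count}(ii) applies with any $u_r'$ as the multiplier, and it gives $\sdepth(J(G))\leq n-2c$. It also follows that $g_eu_r'$ and $u_rg_e'$ are monomials of $S/J(G)$, for every edge $e$ and every point $r$ of $\Gamma$.

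Put $s=n-\sdepth(S/J(G))$, and fix a Stanley decomposition of $S/J(G)$ in which every space has at most $s$ fixed variables. For an ordered pair of edges $e=\{p,q\}$ and $f=\{r,t\}$ of $\Gamma$, consider the following conditions.
\begin{itemize}
\item[(a)] $g_eu_r'$ and $g_eu_t'$ lie in the same Stanley space.
\item[(b)] $u_pg_f'$ and $u_qg_f'$ lie in the same Stanley space.
\end{itemize}

{\bf Claim.} No pair $(e,f)$ satisfies both (a) and (b).

{\it Proof of the claim.} Suppose that both hold. The two monomials in (a) have greatest common divisor $g_eg_f'$, and so do the two monomials in (b). Both spaces therefore contain $g_eg_f'$, and hence they coincide. This space then contains
$$\lcm(g_eu_r',\,u_pg_f')=u_pu_r'.$$
But $u_pu_r'\in J(G)$, a contradiction. This proves the claim.

\medskip
By Lemma \ref{count}(i), for each fixed $e$ condition (a) fails for at most $s|P|$ edges $f$. Likewise, for each fixed $f$ condition (b) fails for at most $s|P|$ edges $e$. The claim now implies that
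$$|E(\Gamma)|^2\leq 2s|P|\,|E(\Gamma)|.$$
As $|E(\Gamma)|=L|P|/2$, we conclude that $s\geq L/4=c$.
\end{proof}

Next, we show that the Cohen--Macaulay property does not restore a bound. The passage to skeletons follows Herzog, Soleyman Jahan and Zheng \cite{hsz}.

\begin{cor} \label{cm}
Let $c\geq 2$ be an integer.
\begin{itemize}
\item[(i)] For some $n$, there is a Cohen--Macaulay squarefree monomial ideal $I\subset S$ of height three with $\sdepth(I)\leq n-c$.
\item[(ii)] For some $n$, there is a Cohen--Macaulay squarefree monomial ideal $I\subset S$ of height five with $\sdepth(S/I)\leq n-c$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Let $G$ be as in the proof of Theorem \ref{main}, so that $\depth(S/J(G))=n-3$ and $L=2c\geq 4$. Let $I$ be obtained from $J(G)$ as in (\ref{skel}). It is Cohen--Macaulay of height three. For each point $p$, the monomials in Lemma \ref{ideal}(iii) are different from $1$ and coprime to $u_p$. Hence $\deg(u_p)\leq n-L$, and so $\deg(g_e)<n-2$ for every edge $e$. Thus $g_e\notin I$, and Lemma \ref{count}(ii) gives the assertion.

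(ii) Let $G$ be as in Theorem \ref{quot}, and let $I$ be obtained from $J(G)$ as in (\ref{skel}). It is Cohen--Macaulay of height five. For a set $F$ of variables, write $x_F$ for their product. As vector spaces,
$$S/J(G)=S/I\ \oplus\bigoplus_{|F|>n-5,\ x_F\notin J(G)}x_F\K[F].$$
Since $\sdepth(S/I)\leq\dim(S/I)=n-5$, this shows that
$$\sdepth(S/I)\leq\sdepth(S/J(G))\leq n-c. \qedhere$$
\end{proof}

The following corollary answers Question \ref{q2}. The failure occurs for all powers at once, and again with bounded projective dimension.

\begin{cor} \label{pow}
For every integer $c\geq 1$, there is a monomial ideal $Q$ in a polynomial ring $R$ such that, for every $k\geq 1$, we have $\pd(R/Q^k)=7$,
$$\sdepth(R/Q^k)\leq\depth(R/Q^k)-c \quad{\rm and}\quad \sdepth(Q^k)\leq\depth(Q^k)-c.$$
\end{cor}

\begin{proof}
Let $J\subset S$ be the cover ideal given by Theorem \ref{quot} with $c+5$ in place of $c$. Set $R=S[y,z]$ and
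$$Q=(y^3,\,yz^2,\,z^3)+y^2zJR.$$
Every integer $b\neq 1$ with $0\leq b\leq 3k$ is a sum of $k$ elements of $\{0,2,3\}$. Therefore, for a monomial $w\in S$, we have $y^az^bw\in Q^k$ if and only if $a+b\geq 3k$ and either $(a,b)\neq(3k-1,1)$ or $w\in J$. Hence, as an $S$-module, $R/Q^k$ is the direct sum of a free module of finite rank and $y^{3k-1}z\cdot S/J$. Its depth over $R$ equals its depth over $S$, which is $n-5$. Thus $\pd(R/Q^k)=7$ and $\depth(Q^k)=n-4$.

Now take a Stanley decomposition of $R/Q^k$ or of $Q^k$, and keep only the monomials whose $(y,z)$-part is $y^{3k-1}z$. A space $u\K[Z]$ either disappears or becomes a space of the form $y^{3k-1}z\,u'\K[Z\setminus\{y,z\}]$. In this way we obtain a Stanley decomposition of $S/J$ or of $J$, respectively. For $R/Q^k$, no set $Z$ contains $y$ or $z$, since these elements are nilpotent. Consequently,
$$\sdepth(R/Q^k)\leq\sdepth(S/J)\leq n-5-c$$
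and
$$\sdepth(Q^k)\leq\sdepth(J)+2\leq n-2c-8. \qedhere$$
\end{proof}

We turn to Question \ref{q3}. In the complexes below, not even one elementary $c$-collapse can be performed.

\begin{thm} \label{leray}
For every integer $c\geq 1$, there is a pure flag simplicial complex $\Delta$ which is $2$-Leray over every field, and in which every face with at most $c$ vertices lies in at least two facets. In particular, $\Delta$ is not $c$-collapsible.
\end{thm}

\begin{proof}
Let $G$ be the graph associated with an admissible system of degree $c+1$, and put $\Delta=\Delta(G)$. We identify its vertex set with $V$. By Lemma \ref{ideal}(i), $\Delta$ is pure and its facets are the sets $V_p$. By Lemma \ref{ideal}(iv) and (\ref{terai}), it is $2$-Leray over every field.

Let $\sigma\subseteq V_p$ be a face with $|\sigma|\leq c$. By (A1), for each $v\in\sigma$ there is at most one neighbor $q$ of $p$ with $v\notin V_q$. Since $p$ has $c+1$ neighbors, one of them satisfies $\sigma\subseteq V_q$. By (A2), the facets $V_p$ and $V_q$ are different.
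\end{proof}

Two problems are not settled by our methods. The ideals of Theorem \ref{main} satisfy $n-\sdepth(J(G))\geq\frac{1}{4}\log_2\log_2 n$, and we do not know whether this order of growth is the largest possible in projective dimension two. We also do not know whether the number five in Theorem \ref{quot} can be lowered to four or three.

\end{document}
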